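\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator\opt{Opt}
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\lb{LB}
\DeclareMathOperator\supp{supp}
\newcommand\E{\mathbb E\,}
\newcommand\R{\mathbb R}
\newcommand\pass{\textsc{Pass}}
\newcommand\compress{\textsc{Compress}}

\title{A Combinatorial Algorithm for All Tractable Finite-valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The finite-valued constraint satisfaction problems that are solvable in
polynomial time were characterised by Thapper and \v{Z}ivn\'{y}. Their algorithm
hands the instance to a general linear programming solver, and combinatorial
polynomial-time algorithms have been found only for particular languages. We give
one for every tractable language. It reads the weights bit by bit, and otherwise
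only adds, subtracts and compares integers of $O(\log m)$ bits, where $m$ is the
number of constraints. The proof rests on a structural result: if every label
occurs in an almost optimal solution, then the optimum is almost certified by
messages that preserve the fractional polymorphism.
\end{abstract}

\section{Introduction}
In a \emph{finite-valued constraint satisfaction problem} we minimise a weighted
sum of rational-valued functions, each depending on a few variables that range over
a finite domain. The functions come from a fixed set $\Gamma$, the \emph{language},
and the problem is denoted VCSP$(\Gamma)$. Thapper and \v{Z}ivn\'{y}~\cite{tz} proved
that VCSP$(\Gamma)$ is either NP-hard or solved exactly by the basic linear
programming relaxation (BLP), whose power is characterised in~\cite{ktz}. The only
general polynomial-time method for the tractable languages has been to solve this
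linear program with a general-purpose algorithm.

Here we ask whether the tractable languages can all be solved by a
\emph{combinatorial} polynomial-time algorithm. The corresponding question for
submodular set functions was settled in~\cite{iff,schrijver:sfm}. For the whole
tractable class it has, as far as we know, remained open.

Progress has been made one class at a time. Combinatorial algorithms exist for
bisubmodular~\cite{bisub} and skew bisubmodular~\cite{skew} functions, for strongly
tree-submodular functions on binary trees~\cite{trees}, for the basic
$k$-submodular functions of~\cite{iwy}, and for some minimum 0-extension and
multiflow problems~\cite{karzanov:2r,hirai:survey}. Sums of submodular set functions
of bounded arity reduce to a few maximum flows~\cite{dsfm}. In contrast, the
algorithms for 0-extension on general orientable modular graphs~\cite{hirai,dk} call
a linear programming solver, and the algorithm for diamonds in~\cite{diamonds} uses
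the ellipsoid method. A recent preprint treats submodular functions on modular
lattices~\cite{modular}.

Simple iterative methods, such as dual decomposition~\cite{kpt} and proximal point
methods~\cite{hh}, avoid linear programming solvers. Their known running times are
polynomial in the weights, and hence exponential in the input length. First-order
methods are known to be polynomial when the constraint matrix is well
conditioned~\cite{chtv}, but the polytope of the BLP can encode arbitrary linear
programs~\cite{pw}. One therefore has to use the structure of the cost functions.

\bigskip\noindent{\bf Methods and Results.}
For every tractable language we solve instances with $m$ constraints and weights at
most $W$ in $O(m^8(m+\log W))$ steps (Theorem~\ref{thm:main}). Each step reads an
input bit or is an addition, subtraction or comparison of $O(\log m)$-bit integers.
No linear system is solved, and only $O(m)$ such integers are stored. This is the
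sense in which we call the algorithm combinatorial. It is not faster than solving the
BLP by an interior point method.

The outer loop is bit scaling, as used for network problems by Gabow~\cite{gabow}.
The inner loop is the usual subgradient form of dual decomposition~\cite{kpt}, run
with unit steps on small integers. Our contribution is what connects the two. After
each bit we replace the instance by one that has polynomially bounded costs, the same
almost optimal solutions and the same fractional polymorphism
(Theorem~\ref{thm:compress}). For submodular set functions large costs can be
cancelled by subtracting modular functions, which keeps the remainder submodular;
this is exploited in~\cite{dsfm}. For general languages such cancellation is
impossible as it stands. We prove that it becomes possible once the labels that occur
in no almost optimal solution have been deleted (Theorem~\ref{thm:affine}).

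Section~\ref{s:prelim} fixes notation and quotes the results we rely on, and
Sect.~\ref{s:contrib} states our results. They are proved in
Sects.~\ref{s:affine}--\ref{s:main}. Two lemmas with standard proofs are treated in
the appendices.

\section{Preliminaries}\label{s:prelim}
A \emph{language} $\Gamma$ is a finite set of functions $D^k\to\mathbb Q$, where $D$
is a finite set of \emph{labels} and the arity $k$ may depend on the function. The
problem VCSP$(\Gamma)$ is the following.
\begin{description}
\item[Instance:] A set $V$ of variables and $m$ constraints. Constraint $e$ consists
of a tuple of variables (its scope), a function $f_e\in\Gamma$ and an integer weight
$w_e\ge0$ written in binary. Every variable occurs in some scope.
\item[Solution:] An assignment $x\in D^V$.
\item[Measure:] The sum $\sum_e w_ef_e(x_e)$, to be minimised. Here $x_e$ lists the
values of $x$ on the scope of $e$.
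\end{description}

\bigskip\noindent{\bf Fractional Polymorphisms.}
Let $\omega$ be a probability distribution, with rational values, on the binary
operations on $D$. Throughout, $g$ is drawn from $\omega$, is applied to tuples
componentwise, and $\E$ is expectation over $g$. We call $\omega$ a \emph{fractional
polymorphism} of $\Gamma$ if every $f\in\Gamma$ satisfies
\begin{equation}\label{eq:convex}
2\,\E f(g(x,y))\le f(x)+f(y)\qquad\text{for all }x,y.
\end{equation}
It is \emph{commutative} if $g(a,b)=g(b,a)$, and \emph{idempotent} if $g(a,a)=a$, for
all $g\in\supp(\omega)$ and $a,b\in D$.

\begin{theorem}[\cite{tz}]\label{thm:tz}
For every language $\Gamma$, VCSP$(\Gamma)$ is NP-hard or the following holds. There
is $D'\subseteq D$ such that every instance has an optimal solution with values in
$D'$, and the restriction of $\Gamma$ to $D'$ has a commutative idempotent fractional
polymorphism.
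\end{theorem}
\begin{theorem}[\cite{ktz}]\label{thm:ktz}
If $\Gamma$ has a commutative fractional polymorphism, then the value of the BLP
equals the optimum for every instance of VCSP$(\Gamma)$.
\end{theorem}
The BLP minimises the expected cost over distributions $p_e$ on the tuples of each
constraint and $\pi_v$ on the labels of each variable, subject to the marginal
$p_{e,v}$ of $p_e$ at $v$ being $\pi_v$. We call $\Gamma$ \emph{tractable} if the
second alternative of Theorem~\ref{thm:tz} holds. Unless P${}={}$NP, this is the same
as VCSP$(\Gamma)$ being solvable in polynomial time.

From now on we replace $D$ by $D'$, and fix a commutative idempotent $\omega$ and a
bound $r$ on the arities. Constants hidden by $O(\cdot)$ depend only on $\Gamma$,
$\omega$ and $r$.

\bigskip\noindent{\bf Convex Instances.}
A non-empty set $S\subseteq D$ is \emph{closed} if it is preserved by all operations
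in $\supp(\omega)$. Singletons are closed. A \emph{space} is a closed set, or the
quotient of a closed set by an equivalence relation that these operations preserve.
There are finitely many spaces. A real-valued function on a product of spaces is
\emph{convex} if it satisfies \eqref{eq:convex}, and \emph{affine} if it does so with
equality. Convexity is preserved by non-negative linear combinations, restriction to
closed sets, identification of variables and minimisation over variables.

A \emph{convex instance} $I$ has a space $S_v$ for each variable $v$. Each constraint
$e$ has a scope of at most $r$ distinct variables and a convex function $f_e$ on
$\prod_{v\in e}S_v$, and every variable occurs in some scope. Quotients are used only
in the analysis; unless we say otherwise, the $S_v$ are closed sets. We write
\[
I(x)=\sum_e f_e(x_e),\qquad \opt(I)=\min_x I(x),\qquad \exc_I(x)=I(x)-\opt(I),
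\]
and call $\exc_I(x)$ the \emph{excess} of $x$. The excess is $\infty$ if
$x\notin\prod_vS_v$. A pair $(e,v)$ with $v\in e$ is an \emph{incidence}, and $N$
denotes the number of incidences. The instance is \emph{$K$-bounded} if all values of
the $f_e$ are integers in $[0,K]$.

\bigskip\noindent{\bf Messages.}
A family $\beta$ of \emph{messages} has one function $\beta_{e,v}:S_v\to\R$ for each
incidence. Subtracting $\beta_{e,v}$ from constraint $e$ and charging it to $v$ does
not change the cost of any assignment. Hence
\begin{equation}\label{eq:lb}
\lb_I(\beta)=\sum_e\min_t\Big(f_e(t)-\sum_{v\in e}\beta_{e,v}(t_v)\Big)
+\sum_v\min_{a\in S_v}\sum_{e\ni v}\beta_{e,v}(a)
\end{equation}
is at most $\opt(I)$. The following form of Theorem~\ref{thm:ktz} is derived in
Appendix~\ref{s:exact}.
\begin{lemma}\label{lem:exact}
Every rational-valued convex instance $I$ has messages $\lambda$ with
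$\lb_I(\lambda)=\opt(I)$.
\end{lemma}

We also need three facts about polyhedra; for the first two
see~\cite{schrijver:book}. A polyhedral cone is finitely generated. The integer
points of a pointed rational polyhedral cone are the non-negative integer
combinations of finitely many of them (Gordan's lemma). Finally, for every matrix $A$
there is a constant $C$ such that, if $\{z:Az\le b\}$ is non-empty, then every $z_0$
is within $\ell_1$-distance $C\|(Az_0-b)^+\|_1$ of this set (Hoffman's
bound~\cite{hoffman}).

\section{Contributions}\label{s:contrib}
The messages of Lemma~\ref{lem:exact} cancel large costs, but the functions they leave
behind need not be convex. Affine messages do preserve convexity. The next definition
describes when they are enough.

\begin{definition}[live instance]
A convex instance is \emph{$\theta$-live} if, for every variable $v$ and every
$a\in S_v$, some assignment with $x_v=a$ has excess at most $\theta$.
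\end{definition}

\begin{theorem}\label{thm:affine}
Every rational-valued $\theta$-live convex instance $I$ has affine messages $\beta$
with $\lb_I(\beta)\ge\opt(I)-O(N^2\theta)$.
\end{theorem}
The error does not depend on the size of the costs. The proof is in
Sect.~\ref{s:affine}. Its starting point is a statement about two variables, proved in
Sect.~\ref{s:metric}.

\begin{proposition}\label{prop:metric}
Let $S$ be a space and let $\Phi:S^2\to\R$ be convex with $\Phi(a,a)=0$ for all $a$.
Regard $\Phi(a,b)$ as the length of an arc from $a$ to $b$. Then no closed walk has
negative length, and the least length $\psi(x,y)$ of a walk from $x$ to $y$ has the
form
\[
\psi(x,y)=\beta(x)-\beta(y)+d(x,y),
\]
where $\beta$ is affine and $d$ is a convex pseudometric.
\end{proposition}
Related restrictions on metrics and directed metrics with a tractable 0-extension
problem were obtained through hardness reductions by Karzanov~\cite{karzanov} and by
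Hirai and Mizutani~\cite{hm}. Our proof uses only \eqref{eq:convex}.

\subsection{Compressing the Costs}
For every closed set $S$ fix two bases of integer-valued functions: a \emph{full}
basis of all functions $S\to\R$, and an \emph{affine} basis of the affine ones. The
procedure \pass\ takes a $K$-bounded convex instance, $K\ge1$, and uses one of the two
kinds of basis. For each incidence $(e,v)$ and each basis function $\varphi$ on $S_v$
it keeps an integer counter $y_{e,v,\varphi}$, initially $0$. The counters represent
the messages $\beta_{e,v}=\sum_\varphi y_{e,v,\varphi}\,\varphi$. The following round
is repeated $K^2$ times.
\begin{enumerate}
\item Each constraint $e$ picks a tuple $t^e$, and each variable $v$ a label $a_v$,
attaining its minimum in \eqref{eq:lb}.
\item Each counter $y_{e,v,\varphi}$ is increased by $\varphi(a_v)-\varphi(t^e_v)$.
\end{enumerate}
The procedure returns the best messages seen, together with their bound. It takes
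$O(NK^2)$ steps and the counters are $O(K^2)$ in absolute value.

\begin{lemma}\label{lem:pass}
There is an integer constant $c_1$ such that the bound returned by \pass\ is within
$c_1N$ of the supremum of $\lb_I$ over all messages spanned by the chosen bases.
\end{lemma}
The proof is in Appendix~\ref{s:pass}. Together with Theorem~\ref{thm:affine} the
lemma gives the following, proved in Sect.~\ref{s:compress}.

\begin{theorem}\label{thm:compress}
There are a constant $c_2$ and a procedure \compress\ with the following property. Its
input is an integer $\theta\ge c_1N$ and a $K$-bounded convex instance $I$, $K\ge1$, in
which every variable has a unary constraint. Its output is a $c_2N^2\theta$-bounded
convex instance $I'$ with the same scopes, on closed sets $S'_v\subseteq S_v$, such that
\begin{equation}\label{eq:compress}
\min\{\exc_I(x),\theta+1\}=\min\{\exc_{I'}(x),\theta+1\}\qquad\text{for all }x.
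\end{equation}
If $k$ labels are deleted in total, it takes $O((1+k)N^2K^2)$ steps.
\end{theorem}

\subsection{The Algorithm}
Since $c_2$ does not depend on $K$, compression can be repeated indefinitely without
the numbers growing. In Sect.~\ref{s:main} we use this to prove our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a tractable language. An optimal solution to an instance of
VCSP$(\Gamma)$ with $m$ constraints and weights at most $W$ can be found
deterministically in $O(m^8(m+\log W))$ steps. A step reads one bit of the input, or
adds, subtracts or compares integers of $O(\log m)$ bits. The algorithm stores $O(m)$
such integers.
\end{theorem}

The theorem applies, for instance, to sums of integer-valued submodular functions of
bounded arity on an arbitrary fixed finite lattice. Here $\omega$ picks meet or join
with equal probability, and $\Gamma$ consists of the generators $h$, given by Gordan's
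lemma, of the non-negative submodular functions. An input table is shifted to have
minimum $0$ and is written as a weighted sum of generators by greedily subtracting
functions $2^jh$ for decreasing $j$, staying inside the cone. Only $O(1)$ subtractions
occur for each $j$, since a remainder from which no $2^{j+1}h$ can be subtracted has
values $O(2^j)$. Assuming P${}\ne{}$NP, Hirai's theorem~\cite{hirai} shows that
Theorem~\ref{thm:main} also covers minimum 0-extension on every fixed orientable
modular graph.

The following example shows why labels must be deleted. Let $d$ be the path metric of
the star with centre $0$ and leaves $1,2,3$. Let $g(a,b)=0$ for distinct leaves, and
let $g(0,a)$ be $0$ for all leaves $a$, or $a$ for all leaves $a$, with equal
probability. The affine functions are then constant. For the three constraints
$w\,d(x,1)$, $w\,d(x,2)$ and $w\,d(x,3)$ the optimum is $3w$, while affine messages give
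the bound $0$. Each leaf has excess $w$, so for large $w$ the leaves are deleted. After
that the bound is exact.

\section{Proof of Theorem~\ref{thm:affine}}\label{s:affine}
For a space $S$, write $x\sim y$ if $d(x,y)=0$ for every convex pseudometric $d$ on
$S$. If $x\sim y$ and $x'\sim y'$, then $\E d(g(x,x'),g(y,y'))\le0$ for every such $d$.
So the operations preserve $\sim$. A finite sum of convex pseudometrics vanishes exactly
on $\sim$. Hence, for a closed set $S$, the space $S/{\sim}$ carries a convex metric.

The relation $\sim$ can be non-trivial. In the pentagon lattice, with $0<a<b<1$ and a
fifth element $c$, submodularity gives $d(0,b)\ge d(0,a)+d(a,b)$ and
$d(0,a)\ge d(c,1)\ge d(0,b)$, so $a\sim b$. We first make Proposition~\ref{prop:metric}
approximate, then treat spaces that carry a convex metric, and finally pass to
quotients.

\begin{lemma}\label{lem:two}
Let $S$ be a space and let $\Phi:S^2\to\R$ be convex with $0\le\Phi(a,a)\le\theta$ for
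all $a$. There is an affine $\beta:S\to\R$ such that
\begin{enumerate}
\item[(a)] $\Phi(x,y)\ge\beta(x)-\beta(y)-O(\theta)$ for all $x,y$, and
\item[(b)] if $\lambda(x)-\lambda(y)\le\Phi(x,y)$ for all $x,y$, then $\lambda-\beta$
varies by $O(\theta)$ on each class of $\sim$.
\end{enumerate}
\end{lemma}
\begin{proof}
The convex functions on $S^2$ that are non-negative on the diagonal form a polyhedral
cone. Fix generators of this cone and write $\Phi$ as a non-negative combination of
them. A generator that is positive somewhere on the diagonal has coefficient
$O(\theta)$. Dropping these generators leaves a convex $\Phi_0$ with zero diagonal and
$\|\Phi-\Phi_0\|_\infty=O(\theta)$. Let $\psi,\beta,d$ be given by
Proposition~\ref{prop:metric} for $\Phi_0$. Part (a) follows from $\Phi_0\ge\psi$ and
$d\ge0$.

For (b), sum the hypothesis along a shortest $\Phi_0$-walk from $x$ to $y$, which can be
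taken to have fewer than $|S|$ arcs. This gives
$\lambda(x)-\lambda(y)\le\beta(x)-\beta(y)+d(x,y)+O(\theta)$, and $d(x,y)=0$ if
$x\sim y$.\qed
\end{proof}

\begin{lemma}\label{lem:metriccase}
Let $I$ be a $\theta$-live convex instance in which each $S_v$ is a space that carries a
convex metric. Then there are affine messages $\beta$ with
$\lb_I(\beta)\ge\opt(I)-O(N\theta)$.
\end{lemma}
\begin{proof}
For each such space fix a convex metric $d$ whose non-zero values are at least $1$. Let
$\kappa=O(\theta)$ bound the error in Lemma~\ref{lem:two}(a) for all spaces. We
\emph{detach} the incidences of $I$ one at a time. To detach $(e,v)$, replace $v$ in the
scope of $e$ by a new variable $v_e$ with the same space, and add the convex term
\[
-\beta_{e,v}(x_{v_e})+\beta_{e,v}(x_v)+\kappa\,d(x_{v_e},x_v),
\]
where $\beta_{e,v}$ is an affine function still to be chosen. The term vanishes when
$x_{v_e}=x_v$. So every assignment of $I$ extends, by copying, to an assignment of the
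modified instance with the same cost.

We claim that the $\beta_{e,v}$ can be chosen so that the optimum never changes. Suppose
this holds so far, and let $(e,v)$ be the next incidence. Replace $v$ by $v_e$ in the
scope of $e$, without yet adding the new term. Let $\opt(I)+\Phi(a,b)$ be the least cost
of the resulting instance subject to $x_{v_e}=a$ and $x_v=b$. The function $\Phi$ is
convex. We have $\Phi(a,a)\ge0$ because the optimum has not changed, and
$\Phi(a,a)\le\theta$ because $I$ is $\theta$-live and its assignments extend. Take
$\beta_{e,v}$ from Lemma~\ref{lem:two}. Then
\[
\Phi(a,b)-\beta_{e,v}(a)+\beta_{e,v}(b)+\kappa\,d(a,b)\ge0
\]
holds for $a\ne b$ by part (a), and for $a=b$ since $\Phi(a,a)\ge0$. This proves the
claim.

When all incidences are detached, the constraints have disjoint scopes. We can therefore
attain all the minima in \eqref{eq:lb} simultaneously. The resulting assignment costs
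$\lb_I(\beta)$ plus $N$ terms $\kappa d$, each $O(\theta)$, and it costs at least
$\opt(I)$.\qed
\end{proof}

Now let $I$ be as in Theorem~\ref{thm:affine}, and let $\lambda$ be given by
Lemma~\ref{lem:exact}. For an incidence $(e,v)$, let $\opt(I)+\Phi_{e,v}(a,b)$ be the
least cost obtained when the occurrence of $v$ in $e$ has label $a$, all other
occurrences of $v$ have label $b$, and the other variables are assigned as usual. The
function $\Phi_{e,v}$ is convex and its diagonal lies in $[0,\theta]$. When we
redistribute the cost of such an assignment by $\lambda$, all messages cancel except at
$(e,v)$. Since $\lb_I(\lambda)=\opt(I)$, this gives
\[
\Phi_{e,v}(a,b)\ge\lambda_{e,v}(a)-\lambda_{e,v}(b).
\]
By Lemma~\ref{lem:two}(b) there is an affine $\alpha_{e,v}$ such that
$\mu_{e,v}=\lambda_{e,v}-\alpha_{e,v}$ varies by $O(\theta)$ on each class of $\sim$.

Define an instance $\bar I$ on the spaces $S_v/{\sim}$. It has a constraint $\bar f_e$
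for each $e$, and an additional unary constraint $u_v$ for each $v$:
\[
\bar f_e(z)=\min_{t\in z}\Big(f_e(t)-\sum_{v\in e}\alpha_{e,v}(t_v)\Big),\qquad
u_v(z)=\min_{a\in z}\sum_{e\ni v}\alpha_{e,v}(a).
\]
Here $t\in z$ means that each $t_v$ lies in the class $z_v$. These functions are convex,
as is seen by applying \eqref{eq:convex} to minimising representatives.

If $\bar x$ is the image of an assignment $x$ of $I$, then $\bar I(\bar x)\le I(x)$.
Conversely, let $z$ be an assignment of $\bar I$, with minimising representatives $t^e$
and $a_v$. Then
\begin{align*}
\bar I(z)={}&\sum_e\Big(f_e(t^e)-\sum_{v\in e}\lambda_{e,v}(t^e_v)\Big)
+\sum_v\sum_{e\ni v}\lambda_{e,v}(a_v)\\
&+\sum_{(e,v)}\big(\mu_{e,v}(t^e_v)-\mu_{e,v}(a_v)\big)
\ \ge\ \opt(I)-O(N\theta),
\end{align*}
because $t^e_v\sim a_v$. It follows that $\opt(\bar I)\ge\opt(I)-O(N\theta)$ and that
$\bar I$ is $O(N\theta)$-live.

The instance $\bar I$ has at most $2N$ incidences. So Lemma~\ref{lem:metriccase} gives
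affine messages $\gamma$ with $\lb_{\bar I}(\gamma)\ge\opt(I)-O(N^2\theta)$. In
$\lb_{\bar I}(\gamma)$, the terms of the constraint $u_v$ and of the variable $v$ add up
to at most $\min\big(u_v+\sum_{e\ni v}\gamma_{e,v}\big)$, where $e$ ranges over the
constraints of $I$. Put $\beta_{e,v}(a)=\alpha_{e,v}(a)+\gamma_{e,v}(\bar a)$. These
messages are affine, and
\[
\lb_I(\beta)=\sum_e\min\Big(\bar f_e-\sum_{v\in e}\gamma_{e,v}\Big)
+\sum_v\min\Big(u_v+\sum_{e\ni v}\gamma_{e,v}\Big)\ge\lb_{\bar I}(\gamma).
\]
This proves Theorem~\ref{thm:affine}.

\section{Proof of Proposition~\ref{prop:metric}}\label{s:metric}
Loops have length $0$, so any closed walk can be padded until its number of arcs is a
power of two. A closed walk with one arc has length $0$. Given a closed walk
$a_0,\dots,a_{2j-1}$, put $b_i=g(a_i,a_{i+j})$, with indices modulo $2j$. By
commutativity $b_{i+j}=b_i$, so $b_0,\dots,b_{j-1}$ is a closed walk with $j$ arcs. By
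\eqref{eq:convex} the original length is at least twice the expected length of this
walk. Induction shows that no closed walk is negative.

Thus $\psi(x,y)$ is the minimum over walks with exactly $|S|$ arcs. So $\psi$ is convex,
vanishes on the diagonal and satisfies the triangle inequality. Put
\[
d(x,y)=\tfrac12\big(\psi(x,y)+\psi(y,x)\big),\qquad
A(x,y)=\tfrac12\big(\psi(x,y)-\psi(y,x)\big).
\]
Then $d$ is a convex pseudometric and $\psi=A+d$. Say that $z$ is \emph{between} $a$ and
$b$ if $d(a,z)+d(z,b)=d(a,b)$. In that case the triangle inequality for $\psi$ through
$z$ is tight in both directions, and so $A(a,z)+A(z,b)=A(a,b)$.

Let $z=g(a,b)$. Convexity for the pairs $(a,b),(a,a)$ and $(a,b),(b,b)$ gives
$\E\psi(a,z)\le\frac12\psi(a,b)$ and $\E\psi(z,b)\le\frac12\psi(a,b)$. By the triangle
inequality both are equalities, and $\psi(a,z)+\psi(z,b)=\psi(a,b)$ for every
$g\in\supp(\omega)$. The same holds with $a$ and $b$ exchanged. Hence $g(a,b)$ is always
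between $a$ and $b$, and
\begin{equation}\label{eq:half}
\E d(a,g(a,b))=\tfrac12d(a,b),\qquad \E A(a,g(a,b))=\tfrac12A(a,b).
\end{equation}

It suffices to show that $h(a,b,c)=A(a,b)+A(b,c)+A(c,a)$ is always $0$. Indeed, then
$A(x,y)=\beta(x)-\beta(y)$ for $\beta=A(\cdot,o)$ with any fixed $o\in S$, and the second
equation in \eqref{eq:half} says that $\beta$ is affine.

Suppose that $h(a,b,c)\ne0$, and choose such a triple with the least perimeter
$d(a,b)+d(b,c)+d(c,a)$. Permuting the triple changes at most the sign of $h$. None of the
three points is between the other two, so the three triangle inequalities are strict and
the three distances are positive.

\bigskip\noindent{\bf The operations pick endpoints.}
For $z$ between $a$ and $b$, put $s=d(a,z)/d(a,b)$ and
$\ell(z)=(1-s)\,d(a,c)+s\,d(b,c)$. If $s\in\{0,1\}$, then $d(z,c)=\ell(z)$. Suppose
$0<s<1$. We have $h(a,b,c)=h(a,z,c)+h(z,b,c)$, and by symmetry we may assume
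$h(a,z,c)\ne0$. Minimality of the perimeter gives $d(z,c)\ge d(z,b)+d(b,c)$. Therefore
\[
d(z,c)-\ell(z)\ge(1-s)\big(d(a,b)+d(b,c)-d(a,c)\big)>0.
\]
On the other hand, convexity and \eqref{eq:half} give
\[
\E d(g(a,b),c)\le\tfrac12\big(d(a,c)+d(b,c)\big)=\E\ell(g(a,b)).
\]
So $g(a,b)$ is always at distance $0$ from $a$ or from $b$. We say that $a$, respectively
$b$, \emph{wins} the pair. By \eqref{eq:half} each of them wins with probability
$\frac12$. The same applies to the other two pairs, so every $g\in\supp(\omega)$ defines
a tournament on $\{a,b,c\}$.

\bigskip\noindent{\bf No point wins exactly once.}
Let $q\le\frac12$ be the probability that $b$ wins both of its pairs. Then $b$ wins
neither with probability $q$. It wins only against $a$ with probability $\frac12-q$, and
likewise only against $c$. Convexity of $d$ for the pairs $(a,c)$ and $(b,b)$ gives
\[
d(a,c)\ge2\,\E d\big(g(a,b),g(c,b)\big)=2q\,d(a,c)+(1-2q)\big(d(a,b)+d(b,c)\big).
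\]
Since $d(a,b)+d(b,c)>d(a,c)$, we get $q=\frac12$. So $b$ always wins zero or two pairs,
and by symmetry so do $a$ and $c$. But the total number of wins is three. This
contradiction proves the proposition.

\section{Proof of Theorem~\ref{thm:compress}}\label{s:compress}
The procedure has three parts.

\bigskip\noindent{\bf Deleting labels.}
For a variable $v$, let $M_v(a)$ be the optimum of the current instance with $S_v$
replaced by $\{a\}$. Run \pass\ on that instance with the full bases, and let
$\ell_v(a)$ be the bound returned. By Lemmas~\ref{lem:exact} and~\ref{lem:pass},
\begin{equation}\label{eq:estimate}
M_v(a)-\theta\le\ell_v(a)\le M_v(a).
\end{equation}
Replace $S_v$ by the smallest closed set containing
\[
T_v=\{a\in S_v:\ell_v(a)\le\min\ell_v+2\theta\}.
\]
Sweep through the variables in this way until a whole sweep deletes nothing. There are at
most $k+1$ sweeps, each with $O(N)$ calls to \pass.

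By \eqref{eq:estimate}, $\min\ell_v$ lies between $\opt(I)-\theta$ and $\opt(I)$. So
$T_v$ contains every label with $M_v(a)\le\opt(I)+\theta$. Thus no assignment of excess at
most $\theta$ is lost, and the optimum does not change. Also, the function
$\nu=M_v-\opt(I)$ is at most $3\theta$ on $T_v$. This function is convex and
non-negative, so $\nu(g(a,b))\le\max\{\nu(a),\nu(b)\}/\omega(g)$ for every
$g\in\supp(\omega)$. The closure of $T_v$ is reached by at most $|D|$ rounds of applying
operations, and hence $\nu=O(\theta)$ on it. After the last sweep the instance is
therefore $O(\theta)$-live.

\bigskip\noindent{\bf Cancelling.}
Run \pass\ with the affine bases. By Theorem~\ref{thm:affine} and Lemma~\ref{lem:pass} it
returns integer-valued affine messages $\beta$ whose bound is at least
$\opt(I)-O(N^2\theta)$. Replace each $f_e$ by $f_e-\sum_{v\in e}\beta_{e,v}$, shifted to
have minimum $0$. For each $v$, add $\sum_{e\ni v}\beta_{e,v}$, shifted to have minimum
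$0$, to a unary constraint on $v$. The new instance $H$ is convex, its functions are
non-negative and integer-valued, and its cost is that of $I$ minus the bound of $\beta$.
So $\opt(H)=O(N^2\theta)$. Take an integer $B=O(N^2\theta)$, given by the constants above,
with $B\ge\opt(H)+\theta+1$.

\bigskip\noindent{\bf Truncating.}
On each product of at most $r$ closed sets, the non-negative convex functions form a
pointed rational polyhedral cone. Fix non-zero generators $h_j$ for its integer points.
Write each function of $H$ as $\sum_jn_jh_j$ with integers $n_j\ge0$, by repeatedly
subtracting a generator that leaves the remainder in the cone. The values of the
functions of $H$ add up to $O(NK^2)$, which bounds the number of subtractions.

Let $I'$ be obtained by replacing every $n_j$ by $\min\{n_j,B\}$. It is convex and
$O(B)$-bounded. If, at an assignment $x$, some generator whose coefficient was lowered is
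non-zero, then both $H(x)$ and $I'(x)$ are at least $B$. Otherwise $H(x)=I'(x)$. So
$\min\{H,B\}=\min\{I',B\}$. Since $B\ge\opt(H)+\theta+1$, and all deleted assignments had
excess at least $\theta+1$, this gives \eqref{eq:compress}. The calls to \pass\ dominate
the running time.

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}
By a common scaling and by adding constants, we may assume that the functions of $\Gamma$
are non-negative and integer-valued. Identify repeated variables within each scope, and
give every variable a unary constraint that is identically zero. Then $N=O(m)$. Let the
weights have $L$ bits, and let $U_i$ be the convex instance in which constraint $e$ has
the function $f_e$ times bit $i$ of $w_e$. The objective is $F=\sum_{i<L}2^iU_i$. Choose
an integer $\theta=O(N)$ with $\theta\ge c_1N$ and $0\le U_i(x)\le\theta$ for all $i$ and
$x$.

The algorithm keeps a convex instance $J$ with these scopes. Initially all its functions
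are zero and $S_v=D$. Sums of instances are taken constraint by constraint, on the current
sets $S_v$.
\begin{enumerate}
\item For $i=L-1,\dots,0$, replace $J$ by $\compress(2J+U_i,\theta)$.
\item Replace $J$ by $\compress(2J,\theta)$, a total of $\lceil\log_2(\theta+1)\rceil$
times.
\item For each variable $v$ in turn, compute the estimates $\ell_v(a)$ of
Sect.~\ref{s:compress} for $J$, and replace $S_v$ by a single label that minimises
$\ell_v$. Output these labels.
\end{enumerate}

We claim that after iteration $i$ of Step~1 the minimisers of $F$ are exactly the
minimisers of
\begin{equation}\label{eq:invariant}
2^iJ+\sum_{j<i}2^jU_j
\end{equation}
over the current sets. This is true initially, with $i=L$. Passing from $J$ to $2J+U_i$,
and from $i+1$ to $i$, does not change the function \eqref{eq:invariant}. Its second term
lies in $[0,2^i\theta]$. So an assignment of excess at least $\theta+1$ in $J$ is not a
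minimiser, either before or after compression. By \eqref{eq:compress} the assignments of
excess at most $\theta$ are the same before and after, and on them
\eqref{eq:invariant} changes by a constant. The claim follows.

After Step~1 the minimisers of $J$ are thus those of $F$, and all other assignments have
excess at least $1$. By \eqref{eq:compress}, Step~2 keeps the minimisers, and after $j$
repetitions all other assignments have excess at least $\min\{2^j,\theta+1\}$. So at the
end of Step~2 an assignment of excess at most $\theta$ is optimal. In Step~3 the chosen
label satisfies $M_v(a)\le\min\ell_v+\theta\le\opt(J)+\theta$ by \eqref{eq:estimate}.
Hence it extends to an optimal assignment that agrees with the earlier choices, and the
output is optimal.

Every instance given to \compress\ or \pass\ is $K$-bounded for
$K=2c_2N^2\theta+\theta=O(N^3)$. So all numbers have $O(\log m)$ bits, and $O(m)$ of them
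are stored at any time. The only multiplications are by constants or serve to compute
parameters such as $B$ and $K^2$, and they can be done by repeated addition. There are
$L+O(\log N)$ calls to \compress, and at most $|V||D|=O(N)$ labels are deleted in the whole
run. By Theorem~\ref{thm:compress} the number of steps is
$O((L+N)N^2K^2)=O(m^8(m+\log W))$, which also covers Step~3.

\section{Concluding Remarks}
Every tractable finite-valued CSP can be solved in polynomial time by bit scaling, local
messages and deletion of labels. The reason is that, on the labels that matter at a given
scale, large costs cancel through affine messages.

We have not tried to optimise the exponent, and the constants depend on the language. It
would be interesting to know whether the running time can be brought close to that of a
maximum flow computation, as it can for submodular set functions~\cite{dsfm}. The algorithm
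is weakly polynomial. The preprocessing of Frank and Tardos~\cite{ft} would make it
strongly polynomial, but at the price of lattice basis reduction, and we do not know a
direct method. Finally, both Proposition~\ref{prop:metric} and Lemma~\ref{lem:pass} use
that all costs are finite. Whether costs can be compressed in a similar way in the presence
of hard constraints is left open.

\begin{thebibliography}{99}
\bibitem{dsfm} Axiotis, K., Karczmarz, A., Mukherjee, A., Sankowski, P., Vladu, A.:
Decomposable submodular function minimization via maximum flow. In: ICML (2021)
\bibitem{chtv} Cole, R., Hertrich, C., Tao, Y., V\'egh, L.A.: A first order method for
linear programming parameterized by circuit imbalance. arXiv:2311.01959
\bibitem{dk} Dvorak, M., Kolmogorov, V.: Generalized minimum 0-extension problem and
discrete convexity. arXiv:2109.10203
\bibitem{ft} Frank, A., Tardos, \'E.: An application of simultaneous Diophantine
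approximation in combinatorial optimization. Combinatorica 7 (1987)
\bibitem{bisub} Fujishige, S., Iwata, S.: Bisubmodular function minimization. SIAM J.
Discrete Math. 19 (2005)
\bibitem{diamonds} Fujishige, S., Kir\'aly, T., Makino, K., Takazawa, K., Tanigawa, S.:
Minimizing submodular functions on diamonds via generalized fractional matroid matchings.
J. Combin. Theory Ser. B 157 (2022)
\bibitem{skew} Fujishige, S., Tanigawa, S.: Polynomial combinatorial algorithms for
skew-bisubmodular function minimization. Math. Program. 171 (2018)
\bibitem{gabow} Gabow, H.N.: Scaling algorithms for network problems. J. Comput. Syst. Sci.
31 (1985)
\bibitem{hh} Hamada, M., Hirai, H.: Computing the nc-rank via discrete convex optimization
on CAT(0) spaces. SIAM J. Appl. Algebra Geom. 5 (2021)
\bibitem{hirai} Hirai, H.: Discrete convexity and polynomial solvability in minimum
0-extension problems. Math. Program. 155 (2016)
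\bibitem{hirai:survey} Hirai, H.: Discrete convex functions on graphs and their algorithmic
applications. arXiv:1706.09106
\bibitem{hm} Hirai, H., Mizutani, R.: Minimum 0-extension problems on directed metrics.
arXiv:2006.00153
\bibitem{hoffman} Hoffman, A.J.: On approximate solutions of systems of linear inequalities.
J. Res. Nat. Bur. Standards 49 (1952)
\bibitem{iff} Iwata, S., Fleischer, L., Fujishige, S.: A combinatorial strongly polynomial
algorithm for minimizing submodular functions. J. ACM 48 (2001)
\bibitem{iwy} Iwata, Y., Wahlstr\"om, M., Yoshida, Y.: Half-integrality, LP-branching, and
FPT algorithms. SIAM J. Comput. 45 (2016)
\bibitem{karzanov:2r} Karzanov, A.V.: A combinatorial algorithm for the minimum
$(2,r)$-metric problem and some generalizations. Combinatorica 18 (1998)
\bibitem{karzanov} Karzanov, A.V.: Minimum 0-extensions of graph metrics. European J. Combin.
19 (1998)
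\bibitem{trees} Kolmogorov, V.: Submodularity on a tree: unifying $L^\natural$-convex and
bisubmodular functions. In: MFCS (2011)
\bibitem{ktz} Kolmogorov, V., Thapper, J., \v{Z}ivn\'y, S.: The power of linear programming
for general-valued CSPs. SIAM J. Comput. 44 (2015)
\bibitem{kpt} Komodakis, N., Paragios, N., Tziritas, G.: MRF energy minimization and beyond
via dual decomposition. IEEE Trans. Pattern Anal. Mach. Intell. 33 (2011)
\bibitem{pw} Pr\r{u}\v{s}a, D., Werner, T.: Universality of the local marginal polytope.
IEEE Trans. Pattern Anal. Mach. Intell. 37 (2015)
\bibitem{schrijver:book} Schrijver, A.: Theory of Linear and Integer Programming. Wiley
(1986)
\bibitem{schrijver:sfm} Schrijver, A.: A combinatorial algorithm minimizing submodular
functions in strongly polynomial time. J. Combin. Theory Ser. B 80 (2000)
\bibitem{tz} Thapper, J., \v{Z}ivn\'y, S.: The complexity of finite-valued CSPs. J. ACM 63
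(2016)
\bibitem{modular} A polynomial time algorithm for minimizing submodular functions on modular
lattices. Preprint, arXiv:2612.47210
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:exact}}\label{s:exact}
Theorem~\ref{thm:ktz} concerns a single domain, whereas the variables of $I$ range over
different closed sets. Let $D^*$ be the product of all closed sets, with the operations
acting componentwise. Define an instance $I^*$ over $D^*$ in which variable $v$ enters the
functions only through its coordinate in $S_v$. Its functions have a commutative fractional
polymorphism, and $\opt(I^*)=\opt(I)$.

A feasible solution of the BLP of $I$ gives one of $I^*$ with the same value, by fixing all
unused coordinates to constants. By Theorem~\ref{thm:ktz} this value is at least $\opt(I)$.
So the BLP of $I$ has value $\opt(I)$. Dualising the equations $p_{e,v}=\pi_v$ gives the
function \eqref{eq:lb}, and the lemma follows from linear programming duality.

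\section{Proof of Lemma~\ref{lem:pass}}\label{s:pass}
Regard $\lb_I$ as a function of a real vector $y$ of counters, and let $\Lambda$ be its
supremum. We first show that $\Lambda$ is attained at some $y^*$ with
$\|y^*\|_\infty=O(K)$. For distributions $p_e$ and $\pi_v$ put
\[
\delta_{e,v}=\sum_\varphi|\langle\varphi,\pi_v-p_{e,v}\rangle|,
\]
where $\varphi$ ranges over the chosen basis on $S_v$. By the minimax theorem, for $R>0$,
\begin{equation}\label{eq:minimax}
\max_{\|y\|_\infty\le R}\lb_I(y)
=\min_{p,\pi}\Big(\sum_e\langle f_e,p_e\rangle+R\sum_{(e,v)}\delta_{e,v}\Big).
\end{equation}
Fix $p$ and $\pi$. The distributions $\sigma$ on $S_v$ with
$\langle\varphi,\sigma\rangle=\langle\varphi,\pi_v\rangle$ for all $\varphi$ form a non-empty
polytope, defined by one of finitely many matrices. By Hoffman's bound it contains some
$\sigma_{e,v}$ with $\|\sigma_{e,v}-p_{e,v}\|_1=O(\delta_{e,v})$. Changing one coordinate at a
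time by a maximal coupling, we turn $p_e$ into a distribution $p'_e$ with marginals
$\sigma_{e,v}$ and $\|p'_e-p_e\|_1=O(\sum_{v\in e}\delta_{e,v})$.

As $I$ is $K$-bounded, for a suitable $R=O(K)$ the expression minimised in
\eqref{eq:minimax} is at least $\sum_e\langle f_e,p'_e\rangle$. For all messages $\beta$
spanned by the bases we have
\[
\sum_e\langle f_e,p'_e\rangle
=\sum_e\Big\langle f_e-\sum_{v\in e}\beta_{e,v},\,p'_e\Big\rangle
+\sum_v\Big\langle\sum_{e\ni v}\beta_{e,v},\,\pi_v\Big\rangle\ge\lb_I(\beta).
\]
So the left-hand side of \eqref{eq:minimax} equals $\Lambda$, and $y^*$ exists. In
particular $\|y^*\|_2^2=O(NK^2)$.

Consider a round that starts at $y$ and adds the vector $s$. The function $\lb_I$ is a
minimum of functions of the form $c+\langle s',y\rangle$, one for each choice of tuples and
labels, and $s$ is the slope of one that attains the minimum at $y$. So
$\Lambda\le\lb_I(y)+\langle s,y^*-y\rangle$. Since $\|s\|_2^2=O(N)$,
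\[
\|y+s-y^*\|_2^2\le\|y-y^*\|_2^2-2\big(\Lambda-\lb_I(y)\big)+O(N).
\]
Summing over the $K^2$ rounds, which start from $y=0$, shows that the average of
$\Lambda-\lb_I(y)$ over the rounds is $O(N)$. The best round is at least as good as the
average.

\end{document}
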